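\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\Tr{{\rm Tr\,}}
\newcommand\R{\mathbb R}
\newcommand\h{\mathfrak h}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\begin{document}

\title{Lieb-Thirring inequalities from an integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One integration by parts bounds a one-dimensional Schr\"odinger operator with
matrix-valued potential from below by an explicit trace class operator, and
taking the trace gives the Lieb-Thirring inequality of Dolbeault, Laptev and
Loss. A second short identity gives the Laptev-Weidl inequality, so that the
multi-dimensional magnetic bounds also receive a self-contained proof.
\end{abstract}

\noindent{\small {\sl Key-words:\/} Lieb-Thirring inequalities; matrix-valued
potentials; Hilbert-Schmidt operators.
{\sl MSC (2020):\/} Primary: 35P15; Secondary: 81Q10}

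%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given a potential $V\ge0$ on $\R^d$, consider the operator
\begin{equation}\label{H}
H=-\Delta-V
\end{equation}
and list its negative eigenvalues $\lambda_n$ with multiplicity. The
inequalities of Lieb and Thirring \cite{LT} control their moments,
\[
\sum|\lambda_n|^\gamma\le L_{d,\gamma}\int_{\R^d}V^{\gamma+d/2}(x)\,dx\,.
\]

Eden and Foias \cite{EF} showed that $L_{1,1}\le 2/(3\sqrt3)$. Dolbeault,
Laptev and Loss \cite{DLL} carried this bound over to matrix-valued
potentials, and from there to all dimensions. In this note we give a shorter
and more elementary proof of their two theorems. The first one reads as
follows.

\begin{thm}[\cite{DLL}]\label{T1}
Let $d=1$ and let $V$ be a measurable function with values in the non-negative
Hermitian $m\times m$ matrices, with $\Tr[V^{3/2}]$ integrable. Then the
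negative eigenvalues of \eqref{H} in $L^2(\R,\mathbb C^m)$ obey
\[
\sum|\lambda_n|\le\frac2{3\sqrt3}\int_\R\Tr\big[V^{3/2}(x)\big]\,dx\,.
\]
\end{thm}

The proof in \cite{DLL}, like the later one by Ilyin, Laptev, Loss and Zelik
\cite[Section~6]{ILLZ}, first derives a Sobolev inequality for orthonormal
systems from the kernel of the associated projection. H\"older's inequality for
traces and a minimisation then turn it into an eigenvalue bound. We need none of
these steps. Working with a single function, we show that
\[
H\ge-B^*B-CC^*
\]
for two explicit Hilbert-Schmidt operators $B$ and $C$, and we take the trace.

\begin{rem}
The closest earlier argument is that of \cite{ILLZ}, which already uses a
resolvent with a matrix parameter frozen at the point $x$. There it is applied
to the projection kernel, whereas we use it to decompose the potential.
Splitting off a Hilbert-Schmidt operator at a scale set by the potential is an
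idea of Cwikel \cite{C}, see also \cite{HKRV}.
\end{rem}

The second theorem concerns a scalar potential $V\ge0$ and the operator
\[
H(\mathcal A)=(i\,\nabla+\mathcal A)^2-V\,,\qquad
\mathcal A=(a_1,\dots,a_d)\in L^2_{\rm loc}(\R^d,\R^d)\,,
\]
defined by closing its quadratic form on $C_0^\infty(\R^d)$. We
put\footnote{The square in $|\xi|^2$ is missing, by a misprint, from Theorem~2
of the preprint of \cite{DLL}.}
\[
L^{cl}_{d,\gamma}=\frac1{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+^\gamma\,d\xi\,,
\qquad
R_\gamma=\begin{cases}\pi/\sqrt3=1.8137\dots&\text{if }1\le\gamma<3/2\,,\\
1&\text{if }\gamma\ge3/2\,.\end{cases}
\]
Here and below $t_\pm=\max\{\pm t,0\}$. Note that
$R_1\,L^{cl}_{1,1}=2/(3\sqrt3)$ and $L^{cl}_{1,3/2}=3/16$.

\begin{thm}[\cite{DLL}, and \cite{LW} for $\gamma\ge3/2$]\label{T2}
Let $d\ge1$, $\gamma\ge1$ and $0\le V\in L^{\gamma+d/2}(\R^d)$. Then the
negative eigenvalues of $H(\mathcal A)$ obey
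\[
\sum|\lambda_n|^\gamma\le R_\gamma\,L^{cl}_{d,\gamma}
\int_{\R^d}V^{\gamma+d/2}(x)\,dx\,.
\]
\end{thm}

As in \cite{DLL}, we reach Theorem~\ref{T2} through the argument of Aizenman and
Lieb \cite{AL} and the induction on the dimension of \cite{LW,HLW}. This route
requires a second substantial result, the sharp matrix inequality at
$\gamma=3/2$. Laptev and Weidl \cite{LW} proved it by scattering theory, and
Benguria and Loss \cite{BL} by removing the eigenvalues through successive
commutations. We obtain it by integrating the single identity \eqref{square}
below, so that no Lieb-Thirring inequality is quoted in our proofs.

\begin{rem}
Only the proofs are at issue here, since better constants are known. Frank,
Hundertmark, Jex and Nam \cite{FHJN} lowered $\pi/\sqrt3$ to $1.456$ for the
operator \eqref{H}. Read and Schulz \cite{RS} lowered it to $2/\sqrt3$ by finding
the sharp constant $4/(3\sqrt3\,\pi)$ in Theorem~\ref{T1}, and the preprint
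\cite{O} gives the sharp matrix constants for all $1/2<\gamma<3/2$. These
arguments are considerably longer than ours.
\end{rem}

\begin{rem}
The identity \eqref{square} is an endpoint version of ideas from the last two
works. A square involving the cumulative Gram matrix is completed in \cite{RS}
for $\gamma=1$, and a matrix path from $K={\rm diag}\,(|\lambda_n|^{1/2})$ to
$-K$ is used in \cite{O} for $\gamma<3/2$. At $\gamma=3/2$ such a path can be
written down explicitly.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A trace class lower bound in one dimension}

Let $\h$ be a separable Hilbert space. For Theorem~\ref{T1} it is enough to
think of $\h=\mathbb C^m$. By a \emph{potential} we mean a function $V$ on $\R$,
with measurable matrix elements, whose values are non-negative operators of
finite rank in $\h$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar
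product and the norm of $L^2(\R,\h)$, and
\[
h_V[u]=\|u'\|^2-\|V^{1/2}u\|^2\,,\qquad u\in H^1(\R,\h)\,.
\]
Since $H^1\subset L^2\cap L^\infty$, this is finite whenever $\Tr[V^p]$ is
integrable for some $p\ge1$.

Write $V=3\,W^2$ with $W\ge0$. Let $B$ and $C$ be the integral operators in
$L^2(\R,\h)$ with kernels
\[
B(x,y)=W(x)^2\,e^{-|x-y|\,W(x)}\,,\qquad C(x,y)={\rm sgn}\,(x-y)\,B(x,y)\,.
\]
As $\int_\R w^4e^{-2|t|w}\,dt=w^3$ for $w\ge0$, their Hilbert-Schmidt norms are
given by
\begin{equation}\label{HS}
\|B\|_{\rm HS}^2=\|C\|_{\rm HS}^2=\int_\R\Tr\big[W^3\big]\,dx
=\frac1{3\sqrt3}\int_\R\Tr\big[V^{3/2}\big]\,dx\,.
\end{equation}

\begin{thm}\label{T3}
If $\Tr[V^{3/2}]$ is integrable, then every $u\in H^1(\R,\h)$ satisfies
\[
h_V[u]\ge-\|Bu\|^2-\|C^*u\|^2\,.
\]
\end{thm}

\begin{proof}
Fix $x$. The function $y\mapsto C(x,y)$ decays exponentially, jumps by
$-2\,W(x)^2$ at $y=x$, and has derivative $W(x)\,B(x,y)$ elsewhere. An
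integration by parts on each side of $x$ therefore gives
\begin{equation}\label{parts}
2\,W^2u=Cu'+WBu\,.
\end{equation}
Taking the scalar product with $2u$, we get
\[
4\,\|Wu\|^2=2\,(C^*u,u')+2\,(Wu,Bu)
\le\|C^*u\|^2+\|u'\|^2+\|Wu\|^2+\|Bu\|^2\,.
\]
This is the claim, because $h_V[u]=\|u'\|^2-3\,\|Wu\|^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvalue moments for matrix- and operator-valued potentials}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\phi_n\in H^1(\R,\h)$ be orthonormal in $L^2(\R,\h)$. By Theorem~\ref{T3}
and \eqref{HS},
\begin{equation}\label{one}
\sum_n h_V[\phi_n]_-\le\|B\|_{\rm HS}^2+\|C^*\|_{\rm HS}^2
=\frac2{3\sqrt3}\int_\R\Tr\big[V^{3/2}\big]\,dx\,.
\end{equation}
For the eigenfunctions of $H$ we have $h_V[\phi_n]=\lambda_n$.
\end{proof}

The rest of the note serves only to prove Theorem~\ref{T2}. We first extend
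\eqref{one} to higher moments.

\begin{thm}\label{T4}
Let $\gamma\ge1$, let $V$ be a potential with $\Tr[V^{\gamma+1/2}]$ integrable,
and let $\phi_1,\dots,\phi_N\in H^1(\R,\h)$ be orthonormal in $L^2(\R,\h)$. Then
\[
\sum_{n=1}^N h_V[\phi_n]_-^\gamma\le R_\gamma\,L^{cl}_{1,\gamma}
\int_\R\Tr\big[V^{\gamma+1/2}\big]\,dx\,.
\]
\end{thm}

\begin{proof}
The case $\gamma=1$ is \eqref{one}.

\smallskip\noindent\emph{The case $\gamma=3/2$.}
After discarding the functions that do not contribute, we have
$h_V[\phi_n]=-\kappa_n^2$ with $\kappa_n>0$. Let
$\Psi(x):\mathbb C^N\to\h$ have the columns $\sqrt{\kappa_n}\,\phi_n(x)$, and
define the Hermitian $N\times N$ matrices
\[
K={\rm diag}\,(\kappa_1,\dots,\kappa_N)\,,\qquad G=\Psi^*\Psi\,,\qquad
S(x)=K-2\int_{-\infty}^xG(y)\,dy\,.
\]
Orthonormality means that $\int_\R G\,dx=K$, so $S(\mp\infty)=\pm K$. Moreover
$G(\pm\infty)=0$, as $\phi_n\in H^1$. With the notation $|X|^2=\Tr[X^*X]$, the
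relation $S'=-2\,G$ gives, almost everywhere,
\begin{equation}\label{square}
\begin{split}
|\Psi'-\Psi S|^2&=|\Psi'|^2-\Tr[G'S]+\Tr[GS^2]\\
&=|\Psi'|^2-2\,\Tr[G^2]-\frac d{dx}\,\Tr\Big[GS+\frac16\,S^3\Big]\,.
\end{split}
\end{equation}
Integration over $\R$ yields
\[
0\le\int_\R|\Psi'|^2\,dx-2\int_\R\Tr[G^2]\,dx+\frac13\,\Tr[K^3]\,.
\]
Put $U=\Psi\Psi^*$. Then $\Tr[G^2]=\Tr[U^2]$, and the definition of $\kappa_n$
shows that
\[
\int_\R|\Psi'|^2\,dx=\sum_n\kappa_n\,\|\phi_n'\|^2
=\int_\R\Tr[VU]\,dx-\Tr[K^3]\,.
\]
Since $\Tr[(V-4U)^2]\ge0$, we conclude that
\[
\frac23\sum_n\kappa_n^3\le\int_\R\Tr\big[VU-2\,U^2\big]\,dx
\le\frac18\int_\R\Tr[V^2]\,dx\,,
\]
which is the assertion with its constant $3/16$.

\smallskip\noindent\emph{The other exponents, following \cite{AL}.}
Let $\sigma=1$ if $1<\gamma<3/2$ and $\sigma=3/2$ if $\gamma>3/2$, so that
$R_\sigma=R_\gamma$. By scaling there is a $c>0$ such that
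\[
t_-^\gamma=\int_0^\infty(t+s)_-^\sigma\,d\mu(s)\quad\text{for all }t\in\R\,,
\qquad d\mu(s)=c\,s^{\gamma-\sigma-1}\,ds\,.
\]
For $s>0$ we have $h_V[\phi_n]+s\ge h_{(V-s)_+}[\phi_n]$, and
$\Tr[(V-s)_+^{\sigma+1/2}]$ is integrable, being at most
$s^{\sigma-\gamma}\,\Tr[V^{\gamma+1/2}]$. The cases already proved give
\begin{align*}
\sum_n\big(h_V[\phi_n]+s\big)_-^\sigma
&\le R_\sigma\,L^{cl}_{1,\sigma}\int_\R\Tr\big[(V-s)_+^{\sigma+1/2}\big]\,dx\\
&=\frac{R_\sigma}{2\pi}\iint_{\R^2}
\Tr\big[(\xi^2-V(x)+s)_-^\sigma\big]\,d\xi\,dx\,.
\end{align*}
Integrating against $d\mu(s)$ removes $s$ and replaces $\sigma$ by $\gamma$ in
the first and the last expression. The integration in $\xi$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Magnetic Schr\"odinger operators in any dimension}

What remains is the lifting argument of \cite{LW,HLW}, which we include for
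completeness. Set
\[
q[\phi]=\int_{\R^d}\Big(|(i\,\nabla+\mathcal A)\,\phi|^2-V|\phi|^2\Big)\,dx\,.
\]
We claim that, under the assumptions of Theorem~\ref{T2},
\begin{equation}\label{lift}
\sum_{n=1}^N q[\phi_n]_-^\gamma\le R_\gamma\,L^{cl}_{d,\gamma}
\int_{\R^d}V^{\gamma+d/2}\,dx
\end{equation}
for all $L^2$-orthonormal $\phi_1,\dots,\phi_N\in C_0^\infty(\R^d)$. We argue by
induction on $d$, for all $\gamma\ge1$ at once. The induction may start at
$d=0$, where the function space is $\mathbb C$, $q[\phi]=-V|\phi|^2$,
$L^{cl}_{0,\gamma}=1$, and \eqref{lift} is trivial.

For $d\ge1$ write $x=(t,y)\in\R\times\R^{d-1}$ and take $\h=L^2(\R^{d-1})$. For
almost every $t$, freezing $t$ in $a_2,\dots,a_d$ and $V$ defines a form $q_t$ of
the same kind on $C_0^\infty(\R^{d-1})$. Let $T(t)$ be the self-adjoint operator
in $\h$ that represents $q_t$ on the span of
$\phi_1(t,\cdot),\dots,\phi_N(t,\cdot)$ and vanishes on its orthogonal
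complement. It has rank at most $N$, and the Gram-Schmidt procedure shows that
it is measurable in $t$. Its eigenvectors with negative eigenvalues lie in
$C_0^\infty(\R^{d-1})$, so the induction hypothesis applies to them. As
$R_{\gamma+1/2}=1$, it gives
\begin{equation}\label{slice}
\Tr\big[T(t)_-^{\gamma+1/2}\big]\le L^{cl}_{d-1,\gamma+1/2}
\int_{\R^{d-1}}V^{\gamma+d/2}(t,y)\,dy\,.
\end{equation}

To remove $a_1$, put $\theta(t,y)=\int_0^ta_1(s,y)\,ds$ and
\[
\psi_n=e^{-i\theta}\phi_n\,,\qquad
\widetilde V(t)=e^{-i\theta(t,\cdot)}\,T(t)_-\,e^{i\theta(t,\cdot)}\,.
\]
For almost every $y$ the function $\psi_n$ is absolutely continuous in $t$, with
$|\partial_t\psi_n|=|(i\,\partial_t+a_1)\,\phi_n|\in L^2(\R^d)$. Hence the
$\psi_n$ belong to $H^1(\R,\h)$. They are orthonormal, and
\[
q[\phi_n]=\|\psi_n'\|^2+\int_\R q_t[\phi_n(t,\cdot)]\,dt
\ge h_{\widetilde V}[\psi_n]\,.
\]
Now \eqref{lift} follows from Theorem~\ref{T4} for the potential $\widetilde V$,
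from \eqref{slice}, and from the relation
$L^{cl}_{1,\gamma}\,L^{cl}_{d-1,\gamma+1/2}=L^{cl}_{d,\gamma}$, which is Fubini's
theorem in~$\xi$.

Finally, \eqref{lift} with $N=1$ and with $2V$ in place of $V$ shows that $V$ is
form bounded relative to $(i\,\nabla+\mathcal A)^2$, with bound at most $1/2$.
Thus $q$ is bounded below and closable, and $C_0^\infty(\R^d)$ is a form core of
$H(\mathcal A)$. We approximate finitely many orthonormal eigenfunctions in the
form norm by elements of this core, orthonormalise the approximants, and pass to
the limit in \eqref{lift}. Since $N$ is arbitrary, Theorem~\ref{T2} is
proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{flushright}{\sl }\end{flushright}
\end{document}
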